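\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BM}{\mathcal{B}^M}
\newcommand{\Du}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Nonlinear Amrein--Berthier uncertainty]{Amrein--Berthier
Uncertainty for Nonlinear and Time-Dependent Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Amrein--Berthier uncertainty principle, Benedicks theorem,
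nonlinear Schr\"odinger equation, time-dependent potentials,
quasi-analytic classes, Darboux transformation}
\subjclass[2020]{35Q55, 35Q41, 35B60, 42B37, 26E10}

\begin{abstract}
We prove the uncertainty principle of Amrein, Berthier and Benedicks
for nonlinear Schr\"odinger equations. For any polynomial nonlinearity
and in any dimension, a Strichartz solution which vanishes outside
sets of finite measure at two different times is identically zero. For
solutions bounded in $H^k$, $k>d/2$, the corresponding two-time
inequality holds with a constant that depends on the sets only through
their measure. The proof shows that a solution localized at two times
inherits the regularity of the coefficients of the equation. It also
gives the inequality, for all sets of finite measure and at all
nonrefocusing times, for quadratic Hamiltonians perturbed by
time-dependent potentials that are quasi-analytic in space. Smoothness
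is not enough: in every Gevrey class of order $s>1$ we construct
arbitrarily small real potentials which carry a nonzero compactly
supported state to a state whose support has finite measure.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical uncertainty principle} forbids a nonzero wave to be
too concentrated at both ends of a time interval. For Schr\"odinger
equations two kinds of concentration are well understood. One is fast
decay, which leads to the Hardy type theorems of Escauriaza, Kenig,
Ponce and Vega \cite{EKPV,FM}. The other is vanishing on a large open
set, such as a half-space; see Zhang \cite{Zhang}, Kenig--Ponce--Vega
\cite{KPV}, Ionescu--Kenig \cite{IK}, and \cite{WLH} for related
inequalities. Thanks to Carleman estimates, both principles hold for
wide classes of rough time-dependent potentials, and hence for
nonlinear equations.

The theorem of Amrein--Berthier \cite{AB} and Benedicks \cite{Ben}
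concerns a third kind of concentration, in which only the measure of
the support is restricted. For a solution of the free Schr\"odinger
equation and $T>0$, it states that
\begin{equation}\label{eq:AB}
 \sup_{0\le t\le T}\|u(t)\|_{L^2}\le
 C\bigl(\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\bigr)
\end{equation}
whenever $E,F\subset\R^d$ have finite measure; see \cite{WWZ}. By the
work of Nazarov and Jaming \cite{Naz,Jam}, one can bound $C$ in terms
of $d$ and $|E||F|T^{-d}$. A set of finite measure may be open and
dense, and a function vanishing outside it need not decay at any given
rate. Thus neither Carleman weights nor the analytic smoothing effect
for decaying data \cite{HS} can be applied directly.

D'Ancona and Fiorletta \cite{DF} raised the question of extending such
principles to more general evolutions, linear and nonlinear. They
proved \eqref{eq:AB} for compact sets and a large class of
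time-independent Hamiltonians. They also treated sets of finite
measure and time-dependent coefficients, for short times and in the
presence of a translation or rotation symmetry
\cite[Theorem 1.6]{DF}. With Nicola \cite{DFN} they found a condition
on the Hamiltonian flow, vertical nonrefocusing, under which the
localized propagator is compact. This extends \eqref{eq:AB} to
potentials of quadratic growth, again for compact sets and
time-independent Hamiltonians. In these results the step from
compactness to uniqueness relies on operators that commute with the
evolution. The aim of this paper is to take that step, for all sets of
finite measure, when the equation is nonlinear or has no symmetry, and
to show where it breaks down.

Our first result concerns the equation
\begin{equation}\label{eq:NLS}
 i\partial_tu+\tfrac12\Delta u=P(u,\bar u),
\end{equation}
where $P$ is any polynomial of degree $p\ge2$ with $P(0,0)=0$. Theorem
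\ref{the:Benedicks} says that \emph{if $u(0)$ and $u(T)$ vanish
outside sets of finite measure, then $u=0$}. It applies to Strichartz
solutions in $H^k$ for any integer $k\ge0$ with
$k\ge\frac d2-\frac2{p-1}$. This includes $L^2$ solutions up to the
mass-critical degree and $H^1$ solutions up to the energy-critical
degree. No smallness, sign condition or gauge invariance is needed.
When $P$ has no linear part and $k>d/2$, Theorem \ref{the:uniform}
gives \eqref{eq:AB} with a constant depending only on the equation, on
$T$, and on bounds for $|E|$, $|F|$ and $\|u\|_{L^\infty H^k}$. To our
knowledge these are the first results for large solutions of a
nonlinear Schr\"odinger equation and general sets of finite measure.

The usual route to such a statement is to regard the nonlinearity as a
potential and to prove a theorem for
\begin{equation}\label{eq:linear}
 i\partial_tu+\tfrac12\Delta u=V(t,x)u.
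\end{equation}
Our second result shows that this route is closed. By Theorems
\ref{the:linear} and \ref{the:sharp}, \emph{inequality \eqref{eq:AB}
holds for all sets of finite measure and all bounded real potentials
that are uniformly Gevrey of order $s\ge1$ in $x$ if and only if
$s=1$}. The positive part covers quasi-analytic potentials that are
merely measurable in time, and $-\frac12\Delta$ can be replaced by any
quadratic Hamiltonian at a nonrefocusing time. In the negative part
the potential is smooth, real and arbitrarily small, and in dimension
one it is a Schwartz function of $x$. The flow is nonrefocusing and
the localized propagator is compact. Nevertheless there is a nonzero
solution such that $u(0)$ has compact support and $u(T)$ has support
of finite measure.

The mechanism behind the positive results is that localization at two
times behaves like an elliptic boundary condition. Compactness of the
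localized propagator gives an a priori estimate for the linearized
equation, with an error of lower order. Differentiation does not
enlarge the set where a function is nonzero, so the same estimate,
with the same constant, applies to derivatives of every order. The
solution is therefore as regular as the coefficients. If these are
analytic, then so is $u(0)$, and it must vanish. The derivatives are
produced by the rapidly shrinking translations of \cite{AB}. The use
of symmetries to prove analyticity is familiar for parabolic equations
\cite{Ang}, and there is an analogy with the results on analyticity in
time of Hale--Raugel \cite{HR} and Laurent--Loyola \cite{LL}.

The counterexample uses the binary Darboux, or dressing,
transformation of soliton theory \cite{ZS,MS}. We place weak and fast
wave packets on a sequence of intervals with summable lengths. A
dressing of infinite rank lets each packet remove the part of the
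solution that would otherwise lie between it and the preceding one.

Section \ref{sec:tools} fixes the notation and the class of equations.
Section \ref{sec:compact} contains the compactness result and the a
priori estimate, and Section \ref{sec:regularity} the regularity
theorem. The counterexample is built in Section \ref{sec:example},
which is independent of the two sections before it. The main theorems
are stated and proved in Section \ref{sec:main}.

\section{Phase space tools}\label{sec:tools}

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner
product, linear in the first entry, and the norm of $L^2(\R^d)$, and
$\mathcal Ff(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. A
time $T>0$ is fixed. A function is \emph{carried by} a measurable set
$E$ if it vanishes almost everywhere outside $E$. A function
$u\in C([0,T];L^2)$ is \emph{localized in} $(E,F)$ if $u(0)$ is
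carried by $E$ and $u(T)$ by $F$.

\subsection{Denjoy--Carleman classes}(\cite[Section 1.3]{Hor})

\begin{definition}
A \emph{weight sequence} is a sequence $M_n=\mu_1\cdots\mu_n$,
$M_0=1$, such that $\mu_1=1$, $\mu_n/n$ is nondecreasing, and
$\mu_n\le C^n$ for some $C$. It is \emph{quasi-analytic} if
$\sum1/\mu_n=\infty$. The class $\BM$ consists of the measurable
functions $V:[0,T]\times\R^d\to\mathbb C$, smooth in $x$, such that
for some $C,K$
\[
 |\partial_x^\alpha V(t,x)|\le CK^{|\alpha|}M_{|\alpha|}
 \qquad\text{for all }\alpha,t,x.
\]
\end{definition}

The Gevrey class of order $s\ge1$ corresponds to $M_n=n!^s$. It is
quasi-analytic only for $s=1$, when it is the analytic class. For any
weight sequence $M_n/n!$ is logarithmically convex, and so
\begin{equation}\label{eq:M}
 n!\le M_n,\qquad
 \frac{n!}{n_0!\cdots n_l!}\,M_{n_0}\cdots M_{n_l}\le M_n
 \quad\text{if }n_0+\dots+n_l=n.
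\end{equation}
In particular $\BM$ is an algebra. We shall use the Denjoy--Carleman
theorem in the following form: if $M$ is quasi-analytic, and
$f\in C^\infty(\R)$ satisfies $|f^{(n)}|\le CK^nM_n$ and vanishes to
infinite order at a point, then $f=0$.

\subsection{Phase space shifts}(\cite{AB,Gro})
For $z=(x,\xi)\in\R^{2d}$ let $\pi(z)f(y)=e^{iy\cdot\xi}f(y-x)$. With
$\phi(y)=e^{-|y|^2/2}$, the short-time Fourier transform
$V_\phi f(z)=\langle f,\pi(z)\phi\rangle$ is inverted by
\begin{equation}\label{eq:inversion}
 f=c_d\int_{\R^{2d}}V_\phi f(z)\,\pi(z)\phi\,dz.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $f\in L^2$ be carried by a set $E$ of finite measure, let
$z\in\R^{2d}$, and put $f_h=(c_h\pi(hz)f-f)/h$, where the $c_h$ are
constants. If $h_j\to0$ fast enough, all the $f_{h_j}$ are carried by
one set of finite measure. If $f_h$ converges in $L^2$ as $h\to0$, the
limit is carried by $E$.
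\end{lemma}

\begin{proof}
Write $z=(x,\xi)$. Translations are continuous in $L^1$, so
$|(E+h_jx)\setminus E|\le2^{-j}$ if $h_j$ is small enough. For
$j\ge m$ the function $f_{h_j}$ is carried by
$E\cup\bigcup_{i\ge m}(E+h_ix)$, which exceeds $E$ by a set of measure
at most $2^{1-m}$. Both assertions follow.
\end{proof}

In particular, if $f\in H^k$ is carried by $E$, then so are its
derivatives of order at most $k$.

\subsection{Quadratic Hamiltonians and symbols}
(\cite[Chapter 4]{Fol}, \cite[Sections 18.5--18.6]{Hor})
Let $H_0(t)$ be the Weyl quantization of a real quadratic form on
$\R^{2d}$ depending continuously on $t$. Its propagator $U_0(t)$ from
time $0$ to time $t$ is a metaplectic operator associated with the
linear Hamiltonian flow
\[
 \chi_t=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix}\in Sp(d,\R).
\]
Thus $U_0(t)\pi(z)U_0(t)^{-1}$ is a unimodular multiple of
$\pi(\chi_tz)$. The vertical nonrefocusing condition of \cite{DFN}
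reads $\det B_t\ne0$. When it holds,
\begin{equation}\label{eq:free}
 U_0(t)f(x)=c\,e^{iS_1(x)}\mathcal F(e^{iS_2}f)(B_t^{-1}x)
\end{equation}
for some real quadratic forms $S_1,S_2$.

Let $\Psi$ be the set of Weyl operators whose symbols lie in
$S^0_{0,0}$, that is, are bounded with all their derivatives. It is an
algebra of bounded operators on $L^2$, closed under adjoints. It is
invariant under conjugation by metaplectic operators and by
$\mathsf Cf=\bar f$. Each of its elements can also be written as
$f\mapsto(2\pi)^{-d}\int e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi$
with $a\in S^0_{0,0}$.

\subsection{The equations and their function spaces}(\cite{Caz})
\label{sec:equations}
Given a weight sequence $M$, we study
\begin{equation}\label{eq:general}
 i\partial_tu=H_0u+N(u),\qquad 0\le t\le T,
\end{equation}
in two settings.
\begin{itemize}
\item[(L)] $H_0(t)$ is a quadratic Hamiltonian with $\det B_T\ne0$,
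and $N(u)=Vu$ with $V\in\BM$. Here we set $p=1$ and $k=0$.
\item[(N)] $H_0=-\frac12\Delta$ and
$N(u)=\sum_{1\le a+b\le p}V_{ab}(t,x)\,u^a\bar u^b$ with
$V_{ab}\in\BM$. Here $k\ge0$ is an integer with $(p-1)(d-2k)\le4$.
\end{itemize}

We use the standard exponents of the local theory. For $2\le l\le p$,
define $r_l$ by $(l+1)/r_l=1+(l-1)k/d$ if $2k<d$, and take
$r_l\in(2,3)$ close to $2$ if $2k\ge d$. Put $2/q_l=d/2-d/r_l$. Then
$l+1\le q_l<\infty$; in the first case this is because
$(l+1)/q_l=(l-1)(d-2k)/4$. For an interval $I\subset[0,T]$ let
\[
 X(I)=C(I;H^k)\cap\bigcap_{l=2}^pL^{q_l}(I;W^{k,r_l}),\qquad
 Y(I)=L^1(I;H^k)+\sum_{l=2}^pL^{q_l'}(I;W^{k,r_l'}),
\]
and write $X,Y$ when $I=[0,T]$. By unitarity in case (L), and by the
Strichartz estimates \cite[Theorem 2.3.3]{Caz} in case (N), the maps
\[
 f\mapsto U_0(\cdot)f,\qquad
 R\mapsto\Du R,\quad \Du R(t)=-i\int_0^tU_0(t)U_0(s)^{-1}R(s)\,ds,
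\]
are bounded from $H^k$ and from $Y$ to $X$. The same holds on any
subinterval and with any initial time, with uniform constants.

Write $N(u)=\sum_{l=1}^pN_l(u,\dots,u)$, with $N_l$ symmetric and
$l$-linear over $\R$. Uniformly in $I$ we have
\begin{equation}\label{eq:multi}
 \|N_l(u_1,\dots,u_l)\|_{Y(I)}\le
 C\max_{a+b=l}\|V_{ab}\|_{L^\infty_tW^{k,\infty}_x}
 \prod_{i=1}^l\|u_i\|_{X(I)},
\end{equation}
where $V_{10}=V$ and $V_{01}=0$ in case (L). For $l=1$ this is clear.
For $l\ge2$ it follows from $l/q_l\le1/q_l'$ and from the fact that a
product of $l$ functions in $W^{k,r}$ lies in $W^{k,r'}$, where
$r=r_l$. To see the latter, note that a derivative of order $j\le k$
of such a function lies in $L^\rho$ for all $1/\rho$ in
$[\frac1r-\frac{k-j}d,\frac1r]$ if $2k<d$, and for all $1/\rho$ in
$[\frac j{kr},\frac1r]$ if $2k\ge d$. If $j_1+\dots+j_l\le k$, the sum
of the corresponding intervals contains $1/r'$, so H\"older's
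inequality applies.

\begin{definition}
A \emph{solution} of \eqref{eq:general} is a function $u\in X$ such
that $u=U_0(\cdot)u(0)+\Du N(u)$.
\end{definition}

If $k>d/2$, every function in $L^\infty([0,T];H^k)$ that satisfies
this integral equation is a solution, because then
$N(u)\in L^1([0,T];H^k)$.

\section{Compactness of the localized linearized propagator}
\label{sec:compact}

We begin with linear equations whose coefficients are smooth. Since
conjugation appears in the linearization of (N), operators in this
section are only assumed to be linear over $\R$.

\begin{proposition}\label{pro:smooth}
Let $H_0$ be as in {\rm(L)} or {\rm(N)}. Let $a(t,x)$ and $b(t,x)$ be
bounded together with each of their $x$-derivatives, with $b=0$ in
case {\rm(L)}. Let $U:w(0)\mapsto w(T)$ be the propagator of
$i\partial_tw=H_0w+aw+b\bar w$. Then $\one_FU\one_E$ is compact on
$L^2$ for all sets $E,F$ of finite measure.
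\end{proposition}

\begin{proof}
First we show that $U_0(\sigma)S$ has a bounded integral kernel if
$S\in\Psi$ and $\det B_\sigma\ne0$; compare \cite{CGNR}. By
\eqref{eq:free} and the invariance of $\Psi$ under conjugation by
$e^{iS_2}$, it is enough to consider $\mathcal FS$. Write $S^*$ as
$f\mapsto(2\pi)^{-d}\int e^{iy\cdot\xi}s(y,\xi)\widehat f(\xi)\,d\xi$
with $s$ bounded. Then $\mathcal FS$ has the kernel
$e^{-iy\cdot\xi}\overline{s(y,\xi)}$, which proves the claim. It
follows that $\one_FU_0(\sigma)S\one_E$ is Hilbert--Schmidt.

Next we expand $U$ in the norm convergent Dyson series
\[
 U=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<T}
 U_0(T)Z(t_n)\cdots Z(t_1)\,dt_1\cdots dt_n,
\]
where $Z(t)=-iU_0(t)^{-1}(a(t)+b(t)\mathsf C)U_0(t)$. In case (L) the
integrand is $U_0(T)S$ with $S\in\Psi$. In case (N) we have
$\mathsf CU_0(t)=U_0(-t)\mathsf C$, so that
$Z(t)=S'+U_0(-2t)S''\mathsf C$ with $S',S''\in\Psi$. The integrand is
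then a finite sum of operators $U_0(\sigma)S$ and
$U_0(\sigma)S\mathsf C$, with $S\in\Psi$ and
\[
 \sigma=T+2(\epsilon_1t_1+\dots+\epsilon_nt_n),\qquad
 \epsilon_i\in\{0,1,-1\}.
\]
Since $T\ne0$, we have $\sigma\ne0$ for almost every
$(t_1,\dots,t_n)$.

In both cases the integrand, placed between $\one_F$ and $\one_E$, is
uniformly bounded and almost everywhere compact. By dominated
convergence its integral maps weakly null sequences to null sequences.
Thus every term of the series for $\one_FU\one_E$ is compact.
\end{proof}

Now fix $u\in X$ and let
$\Lambda w=N'(u)w=\sum_llN_l(u,\dots,u,w)$. We say that $w\in X$
\emph{solves the linearized equation with source} $R\in Y$ if
\begin{equation}\label{eq:lin}
 w=U_0(\cdot)w(0)+\Du(\Lambda w+R).
\end{equation}

\begin{theorem}[A priori estimate]\label{the:apriori}
Assume {\rm(L)} or {\rm(N)}, and let $u\in X$.
\begin{itemize}
\item[(i)] For $t_0\in\{0,T\}$, equation \eqref{eq:lin} has a unique
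solution with prescribed $w(t_0)\in H^k$ and $R\in Y$, and
$\|w\|_X\le C(\|w(t_0)\|_{H^k}+\|R\|_Y)$.
\item[(ii)] If $E,F$ have finite measure, there is a constant $C$ such
that every solution of \eqref{eq:lin} localized in $(E,F)$ satisfies
\begin{equation}\label{eq:apriori}
 \|w\|_X\le C\bigl(\|R\|_Y+\|w(0)\|_{H^{k-1}}\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $u_\varepsilon$ be a mollification of $u$ in $x$, and put
$\Lambda_\varepsilon=N'(u_\varepsilon)$. Since $u_\varepsilon\to u$ in
$X$, \eqref{eq:multi} shows that $\Lambda_\varepsilon\to\Lambda$ in
the norm of operators from $X(I)$ to $Y(I)$, uniformly in $I$.
Moreover $\Lambda_\varepsilon w=a_\varepsilon w+b_\varepsilon\bar w$
with coefficients as in Proposition \ref{pro:smooth}, so
$\Lambda_\varepsilon$ has norm at most $C_\varepsilon|I|$. Hence the
norm of $\Lambda$ is arbitrarily small on all sufficiently short
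intervals. A Neumann series on finitely many consecutive intervals
gives (i).

Let $U$ and $U_\varepsilon$ be the maps $w(0)\mapsto w(T)$ for
$\Lambda$ and $\Lambda_\varepsilon$, with $R=0$. Treating
$(\Lambda_\varepsilon-\Lambda)w$ as a source in (i), we see that
$U_\varepsilon\to U$ in the norm of operators on $H^k$. Let $H^k_E$ be
the closed subspace of $H^k$ formed by the functions carried by $E$.
It embeds compactly in $H^{k-1}$, because $\one_{\{|D|\le\rho\}}\one_E$
is Hilbert--Schmidt, while $\one_{\{|D|>\rho\}}:H^k\to H^{k-1}$ has
norm $O(1/\rho)$.

For $|\alpha|\le k$ and $f\in H^k_E$ we write
\[
 \one_F\partial^\alpha U_\varepsilon f
 =\one_FU_\varepsilon\one_E\,\partial^\alpha f
 +\one_F[\partial^\alpha,U_\varepsilon]f.
\]
The first term is compact by Proposition \ref{pro:smooth}. The second
is present only in case (N) with $k\ge1$. Differentiating the equation
with coefficients $a_\varepsilon,b_\varepsilon$ shows that the
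commutator is bounded from $H^{k-1}$ to $L^2$, so this term is compact
too. Letting $\varepsilon\to0$, we find that
$\one_F\partial^\alpha U:H^k_E\to L^2$ is compact. A bounded sequence
in $H^k$ that tends to zero in $H^{k-1}$ is weakly null. Hence for
each $\delta>0$ there is $C_\delta$ with
\[
 \sum_{|\alpha|\le k}\|\one_F\partial^\alpha Uf\|
 \le\delta\|f\|_{H^k}+C_\delta\|f\|_{H^{k-1}},\qquad f\in H^k_E.
\]

Let $w$ be as in (ii). Then
$\partial^\alpha w(T)=\one_F\partial^\alpha w(T)$ for $|\alpha|\le k$,
and (i) gives $\|w(T)-Uw(0)\|_{H^k}\le C\|R\|_Y$. Using (i) with
$t_0=T$, we obtain
\[
 \|w\|_X\le C\bigl(\delta\|w(0)\|_{H^k}
 +C_\delta\|w(0)\|_{H^{k-1}}+\|R\|_Y\bigr),
\]
with $C$ independent of $\delta$. For small $\delta$ the first term on
the right is absorbed by the left side.
\end{proof}

\section{Regularity of solutions localized at two times}
\label{sec:regularity}

In this section $M$ need not be quasi-analytic. We write $\partial_1$
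for $\partial/\partial x_1$; any other direction would do.

\begin{theorem}[Localization implies regularity]\label{the:regularity}
Assume {\rm(L)} or {\rm(N)}. Let $u$ be a solution of
\eqref{eq:general} localized in $(E,F)$, where $E,F$ have finite
measure. Then there are $C,K$ such that
\[
 \partial_1^nu(0)\in H^k,\qquad
 \|\partial_1^nu(0)\|_{H^k}\le CK^nM_n\qquad\text{for all }n\ge0.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a group of shifts.} Let $e_1=(1,0,\dots,0)\in\R^d$ and
\[
 (\tau_hw)(t)=U_0(t)\,\pi(-he_1,0)\,U_0(t)^{-1}w(t),\qquad h\in\R.
\]
At time $t$ this is a unimodular multiple of the shift
$\pi(-h\chi_t(e_1,0))$. At $t=0$, and for all $t$ in case (N), it is
the translation $w(t,x+he_1)$. The $\tau_h$ form a strongly continuous
group of isometries of $X$, they act on $Y$, and they commute with
$\Du$. Hence
\begin{equation}\label{eq:shifted}
 \tau_hu=U_0(\cdot)(\tau_hu)(0)+\Du N^h(\tau_hu),
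\end{equation}
where $N^h$ is obtained from $N$ by evaluating the coefficients at
$(t,x+hA_te_1)$. The condition $\mu_n\le C^n$ gives
$M_{n+k}\le C_k^{n+1}M_n$. By \eqref{eq:multi}, the map
$h\mapsto N_l^h$ is therefore smooth in the norm of multilinear maps
$X^l\to Y$, and
\begin{equation}\label{eq:Nh}
 \|\partial_h^nN^h_l\|\le CK_0^nM_n
\end{equation}
for some $C,K_0$.

\emph{Step 2: existence of the derivatives.} We prove by induction on
$n$ that $h\mapsto\tau_hu$ is of class $C^n$ with values in $X$, and
that $u_n=\partial_h^n\tau_hu|_{h=0}$ is localized in $(E,F)$. Note
that then $\partial_h^n\tau_hu=\tau_hu_n$ and
$u_n(0)=\partial_1^nu(0)$. The case $n=0$ is the hypothesis. Assume
the assertion up to $n$, and put $w_h=(\tau_hu_n-u_n)/h$.

We claim that $w_h$ solves the linearized equation with a source
$\rho_h+\epsilon_h$, where
\begin{equation}\label{eq:sources}
 \rho_h\text{ converges in }Y,\qquad
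 \|\epsilon_h\|_Y\le o(1)\|w_h\|_X\qquad(h\to0).
\end{equation}
For $n=0$ this follows from \eqref{eq:shifted} and \eqref{eq:multi},
with
\[
 \rho_h=\frac{(N^h-N)(\tau_hu)}h,\qquad
 \epsilon_h=\frac{N(\tau_hu)-N(u)}h-\Lambda w_h .
\]
For $n\ge1$ we differentiate \eqref{eq:shifted} $n$ times and get
\begin{equation}\label{eq:diff}
 \tau_hu_n=U_0(\cdot)(\tau_hu_n)(0)+\Du(\Lambda^h\tau_hu_n+R_n^h),
\end{equation}
where $\Lambda^h=(N^h)'(\tau_hu)$ and
\[
 R_n^h=\sum_{l=1}^p\
 \sum_{\substack{n_0+\dots+n_l=n\\ n_1,\dots,n_l<n}}
 \frac{n!}{n_0!\cdots n_l!}\,
 (\partial_h^{n_0}N_l^h)(\tau_hu_{n_1},\dots,\tau_hu_{n_l}).
\]
Only the functions $\tau_hu_j$ with $j<n$ occur in $\Lambda^h$ and
$R_n^h$, so both are $C^1$ in $h$. The claim holds with $\epsilon_h=0$
and $\rho_h=h^{-1}((\Lambda^h-\Lambda)\tau_hu_n+R_n^h-R_n^0)$.

By Lemma \ref{lem:shift} there is a sequence $h_j\to0$ such that all
the $w_{h_j}$ are localized in one pair of sets of finite measure. We
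apply \eqref{eq:apriori} to this pair. Since
$\|w_h(0)\|_{H^{k-1}}\le\|u_n(0)\|_{H^k}$, it follows from
\eqref{eq:sources} that $w_{h_j}$ is bounded in $X$. Fatou's lemma on
the Fourier side gives $\partial_1u_n(0)\in H^k$, and then
$w_h(0)\to\partial_1u_n(0)$ in $H^k$ as $h\to0$ without restriction.

Theorem \ref{the:apriori}(i) and \eqref{eq:sources} now show first
that $w_h$ is bounded in $X$ for small $h$, and then that it converges
in $X$. By Lemma \ref{lem:shift} the limit $u_{n+1}$ is localized in
the original pair $(E,F)$. This completes the induction.

\emph{Step 3: growth of the derivatives.} Let $n\ge1$. By
\eqref{eq:diff} at $h=0$, we can apply \eqref{eq:apriori} to $u_n$
with source $R_n^0$. The pair $(E,F)$ is fixed, so the constant does
not depend on $n$. Also $\|u_n(0)\|_{H^{k-1}}\le\|u_{n-1}\|_X$. Put
$y_n=\|u_n\|_X/M_n$. From \eqref{eq:Nh} and \eqref{eq:M} we obtain
\[
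 y_n\le Cy_{n-1}+C\sum_{l=1}^p\
 \sum_{\substack{n_0+\dots+n_l=n\\ n_1,\dots,n_l<n}}
 K_0^{n_0}y_{n_1}\cdots y_{n_l}.
\]
For $0<r\le1/(2K_0)$ let $S_m=\sum_{n=1}^my_nr^n$, with $S_0=0$.
Multiply the last inequality by $r^n$ and sum over $1\le n\le m$.
Suppose that $S_{m-1}\le1$. The terms $y_{n-1}$ and the terms with
$n_0\ge1$ contribute $O(r)$. In a term with $n_0=0$ at least two of
$n_1,\dots,n_l$ are positive, so these terms contribute
$O(S_{m-1}^2)$. Thus
\[
 S_{m-1}\le1\quad\Longrightarrow\quad S_m\le C_1(r+S_{m-1}^2),
\]
with $C_1\ge1$ independent of $m$ and $r$. If also $4C_1^2r\le1$, then
$S_m\le2C_1r\le1$ for all $m$, by induction. Hence $y_n\le r^{-n}$ for
$n\ge1$, which proves the theorem.
\end{proof}

\section{A nonzero solution localized at two times}\label{sec:example}

In this section $d=1$, $T=1$, $U_0(t)=e^{it\partial_x^2/2}$ and
$\chi_t(x,\xi)=(x+t\xi,\xi)$. We fix a weight sequence with
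\begin{equation}\label{eq:nonqa}
 \sum_{n\ge1}\frac{\log\mu_n}{\mu_n}<\infty,
\end{equation}
for instance $M_n=n!^s$ with $s>1$. We set
\[
 \Omega(r)=\sqrt r+\log\sum_{n\ge0}\frac{r^n}{M_n},\qquad r\ge0,
\]
and write $\Omega(z)$ for $\Omega(|z|)$.

\begin{theorem}[Localization by a smooth potential]\label{the:example}
Assume \eqref{eq:nonqa} and let $\varepsilon>0$. There are a real
potential $V\in C^\infty([0,1]\times\R)$ and a nonzero solution
$u\in C^\infty([0,1];\mathcal S(\R))$ of \eqref{eq:linear} such that
$u(0)$ has compact support and $u(1)$ has support of finite measure.
Moreover
\[
 |\partial_t^m\partial_x^nV(t,x)|\le C_m6^nM_ne^{-\Omega(x)}
 \quad\text{for all }m,n\ge0,\qquad\text{with }C_0\le\varepsilon .
\]
\end{theorem}

We first construct a free solution and a family of wave packets. We
then dress the free solution, which solves the problem on a half-line,
and finally we reflect it.

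\subsection{Cutoffs and wave packets}
The function $\Omega$ is increasing, and it is subadditive by
\eqref{eq:M}. In particular it grows at most linearly. Since
$\sum r^n/M_n\le2\sup_n(2r)^n/M_n$, we have
\[
 \Omega(r)\le\sqrt r+\log2+\sum_{n\ge1}\log^+(2r/\mu_n).
\]
For $\mu\ge1$ one has
$\sum_{j\ge1}j2^{-j}\log^+(2^{j+1}/\mu)\le C(1+\log\mu)/\mu$. So
\eqref{eq:nonqa} implies $\sum j2^{-j}\Omega(2^j)<\infty$, and we can
choose positive integers $n_j$ with
\[
 n_j/\Omega(2^j)\to\infty,\qquad\sum_{j\ge1}jn_j2^{-j}<\infty .
\]
Following the classical construction by infinite convolution
\cite[Section 1.3]{Hor}, define $b_j$ by
\[
 \widehat{b_j}(\xi)=\prod_{i\ge j}
 \Bigl(\frac{\sin(2^{2-i}\xi)}{2^{2-i}\xi}\Bigr)^{n_i}.
\]
Then $b_j$ is a smooth probability density supported in
$[-\delta_j,\delta_j]$, where $\delta_j=\sum_{i\ge j}n_i2^{2-i}$. If
$2^i\le|\xi|<2^{i+1}$, the $i$-th factor has modulus at most
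$4^{-n_i}$. Therefore
\begin{equation}\label{eq:bj}
 \sum_j\delta_j<\infty,\qquad|\widehat{b_j}|\le1,\qquad
 |\widehat{b_j}(\xi)|\le C_\lambda e^{-\lambda\Omega(\xi)}
 \quad\text{for }|\xi|\ge2^j,
\end{equation}
for every $\lambda>0$, with $C_\lambda$ independent of $j$. From now
on we consider only indices with $\delta_j\le1/4$. We fix one of these
functions, call it $b$, and put $\theta_I=\one_I*b$ for any interval
$I$. Finally, let
\begin{gather*}
 \|f\|_{(\lambda)}=\sup_{z\in\R^2}e^{\lambda\Omega(z)}|V_\phi f(z)|,
 \qquad\varphi_j=\pi(2^{j+1},2^{j+3})b_j,\\
 G(t,x)=U_0(t)\phi(x)=(1+it)^{-1/2}e^{-x^2/(2+2it)}.
\end{gather*}

\begin{lemma}\label{lem:estimates}
For $\lambda>0$ and $|t|\le1$ the following bounds hold, with
constants independent of $t$, $I$, $j$, $n$ and $f$:
\begin{itemize}
\item[(a)] $\|U_0(t)f\|_{(\lambda)}\le C_\lambda\|f\|_{(2\lambda)}$;
\item[(b)] $\|\theta_If\|_{(\lambda)}\le
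 C_\lambda e^{-\lambda\Omega(\dist(0,I))}\|f\|_{(2\lambda)}$;
\item[(c)] $|\partial_x^{n+m}U_0(t)f(x)|\le
 C_m(2e)^nM_ne^{-\Omega(x)}\|f\|_{(4)}$;
\item[(d)] $\|\varphi_j\|_{(4)}\le Ce^{40\,\Omega(2^j)}$, and
 $\|\theta_IU_0(-1)\varphi_j\|_{(\lambda)}\le
 C_\lambda e^{-\lambda\Omega(2^j)}$ if $I\subset[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=(x,\xi)$ and $z'=(x',\xi')$. For every $\lambda$ we have
\begin{align}
 |\langle U_0(t)\pi(z)\phi,\pi(z')\phi\rangle|
 &\le Ce^{-c|z'-\chi_tz|^2},\label{eq:gabor1}\\
 |\langle\theta_I\pi(z)\phi,\pi(z')\phi\rangle|
 &\le C_\lambda e^{-\lambda\Omega(z'-z)-\lambda\Omega(\dist(x,I))}.
 \label{eq:gabor2}
\end{align}
The first bound is a Gaussian integral. For the second, note that
$|\langle b(\cdot-s)\pi(z)\phi,\pi(z')\phi\rangle|$ is at most
$Ce^{-c(x-s)^2-c(x'-s)^2}$. By Fourier inversion for $b$ and
\eqref{eq:bj}, it is also at most
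$C_\lambda e^{-\lambda\Omega(\xi'-\xi)}$. Take the geometric mean of
these bounds and integrate over $s\in I$. Now (a) and (b) follow from
\eqref{eq:inversion} and the subadditivity of $\Omega$, since
$|\chi_tz|\le2|z|$ and $\dist(0,I)\le|z|+\dist(x,I)$.

For (c) we use
$U_0(t)\pi(y,\xi)\phi(x)=e^{i\xi x-it\xi^2/2}G(t,x-y-t\xi)$. Cauchy's
inequality on a disc of radius $\min(1,\nu/|\xi|)$ bounds the $\nu$-th
derivative of this function by
\[
 Ce^\nu\max(\nu!,|\xi|^\nu)\,e^{-c(x-y-t\xi)^2}.
\]
For $\nu=n+m$ we have $\nu!\le C_m2^nM_n$ and
$|\xi|^\nu\le C_mM_ne^{\Omega(\xi)}$. Also
$\Omega(x)\le\Omega(x-y-t\xi)+2\Omega(|(y,\xi)|)$. Since $e^{-\Omega}$
is integrable on $\R^2$, (c) follows from \eqref{eq:inversion}.

For (d), let $\Sigma_j=\{2^{j+1}\}\times[7\cdot2^j,9\cdot2^j]$. The
function $|V_\phi b_j(x,\xi)|$ is bounded by $Ce^{-cx^2}$ and by
$C(|\widehat{b_j}|*\phi)(\xi)$. Taking the geometric mean and using
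\eqref{eq:bj}, we get
\[
 |V_\phi\varphi_j(z)|\le C_\lambda e^{-\lambda\Omega(\dist(z,\Sigma_j))}
 \qquad\text{for all }\lambda.
\]
Since $|z|\le10\cdot2^j$ on $\Sigma_j$, the first part of (d) follows.
By \eqref{eq:gabor1}, the same bounds hold for $U_0(-1)\varphi_j$ with
$\Sigma_j$ replaced by $\chi_{-1}\Sigma_j$. On this segment
$x\le-5\cdot2^j$ and $|z|\le12\cdot2^j$. So if $I\subset[0,\infty)$,
then for every $z=(x,\xi)$
\[
 \dist(z,\chi_{-1}\Sigma_j)+\dist(x,I)\ge\max(2^j,|z|/4).
\]
Together with \eqref{eq:gabor2}, this gives the second part.
\end{proof}

Let $j_0$ be a large integer and $L=2^{j_0}$. All constants below are
independent of $j_0$. For $j\ge j_0$ put
\[
 g_j=e^{-41\,\Omega(2^j)}\varphi_j,\qquad
 g=\theta_{[-L,L]}G(1)+\sum_{j\ge j_0}g_j.
\]
The summands of $g$ have disjoint supports. By \eqref{eq:bj} the
support of $g$ has finite measure. Define the free solution
\[
 u^0(t)=U_0(t)\,\theta_{(-\infty,L]}\,U_0(-1)g.
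\]
Then
\begin{equation}\label{eq:u0}
 u^0(0,x)=0\quad\text{for }x\ge L+1,\qquad u^0(1)=g+f,
\end{equation}
where $f=-U_0(1)\theta_{[L,\infty)}U_0(-1)g$. Write $g$ as the sum of
$G(1)$, of $(\theta_{[-L,L]}-1)G(1)$, and of the $g_j$. Parts (a), (b)
and (d) of Lemma \ref{lem:estimates} then give
\begin{equation}\label{eq:f}
 \|f\|_{(\lambda)}\le C_\lambda e^{-\lambda\Omega(L)}
 \qquad\text{for all }\lambda.
\end{equation}

We split the unwanted term $f$ by means of the intervals
$I_{j_0}=(-\infty,L]$ and $I_j=[2^{j-1},2^j]$, $j>j_0$. With
$f_j=\|g_j\|^{-2}\theta_{I_j}f$ we have
\begin{equation}\label{eq:split}
 f=\sum_{j\ge j_0}\langle g,g_j\rangle f_j,\qquad
 \sup\operatorname{supp}f_j<\inf\operatorname{supp}g_j .
\end{equation}
Since $\|b_j\|\ge1$, we have $\|g_j\|^{-2}\le e^{82\,\Omega(2^j)}$.
Hence Lemma \ref{lem:estimates} and \eqref{eq:f}, with $\lambda$
large, give
\begin{equation}\label{eq:smallpieces}
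 \|g_j\|_{(4)}+\|f_j\|_{(4)}\le Ce^{-\Omega(2^j)},\qquad
 \|u^0(1)-G(1)\|_{(4)}\le C\sum_{j\ge j_0}e^{-\Omega(2^j)}.
\end{equation}

\subsection{The dressing transformation}
Let $\mathcal H=\ell^2\oplus\ell^2$, with indices $j\ge j_0$. Let
$\Phi(t,x):\mathcal H\to\mathbb C$ be the row vector whose two blocks
have the entries $U_0(t-1)g_j(x)$ and $U_0(t-1)f_j(x)$. Let
\[
 J=\begin{pmatrix}0&1\\1&\operatorname{diag}(\|g_j\|^2)\end{pmatrix},
\]
a selfadjoint operator on $\mathcal H$ which is bounded uniformly in
$j_0$.

To keep track of regularity, let $Z$ be a smooth function on
$[0,1]\times I$, where $I$ is an interval, with scalar, vector or
operator values. Put
\[
 [Z]_m=\sum_{|\alpha|\le m}\sum_{n\ge0}
 \frac{\sup_{t,x}\|\partial_{t,x}^\alpha\partial_x^nZ(t,x)\|}
 {\alpha!\,6^nM_n}.
\]
These norms are submultiplicative, by \eqref{eq:M}. Call a function
depending on $j_0$ \emph{small} if, for large $j_0$, all its norms
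$[\cdot]_m$ are finite, and each of them tends to zero as
$j_0\to\infty$. Smallness is preserved by differentiation and by
multiplication by functions with bounded norms. It is also preserved
by substitution in a power series with no constant term and positive
radius of convergence. Indeed, convergence in $[\cdot]_m$ requires
only that $[Z]_0$ be small, because Leibniz' rule gives
$[Z^l]_m\le C_ml^m[Z]_m^m[Z]_0^{l-m}$ for $l\ge m$.

By Lemma \ref{lem:estimates}(c), \eqref{eq:smallpieces} and the
inequality $2e<6$, the functions $\Phi$ and $u^0-G$ are small on
$[0,1]\times\R$. This remains true if the factor $e^{\Omega(x)}$ is
inserted in the suprema. Consequently
\[
 \Gamma(t,x)=\int_x^\infty\Phi^*\Phi\,dy,\qquad
 \gamma(t,x)=\int_x^\infty\Phi^*u^0\,dy
\]
are small. For large $j_0$ we can therefore define
\[
 Q=(1+J\Gamma)^{-1}J,\qquad c=Q\gamma,\qquad
 v=u^0-\Phi c,\qquad\kappa=\Phi Q\Phi^*.
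\]
The operator $Q$ is selfadjoint, so $\kappa$ is real. The functions
$v-G$ and $\kappa$ are small, also with the factor $e^{\Omega(x)}$.

The equation in the next lemma is the classical binary Darboux
identity \cite{ZS,MS}, which we verify for completeness. The point of
our choice of $\Phi$ and $J$ is the value of $v$ at time $1$.

\begin{lemma}\label{lem:dressing}
We have $iv_t+\frac12v_{xx}=\kappa_xv$. Moreover $v(0,x)=0$ for
$x\ge L+1$, and $v(1)=g$.
\end{lemma}

\begin{proof}
Since $\Phi$ and $u^0$ solve the free equation,
\[
 2i\Gamma_t=\Phi^*\Phi_x-\Phi_x^*\Phi,\qquad
 2i\gamma_t=\Phi^*u^0_x-\Phi_x^*u^0.
\]
Also $dQ=-Q\,d\Gamma\,Q$, so that $dc=Q(d\gamma-d\Gamma\,c)$. With
$w=u^0_x-\Phi_xc$ this gives
\[
 c_x=-Q\Phi^*v,\qquad2ic_t=Q(\Phi^*w-\Phi_x^*v),\qquad
 v_x=w+\kappa v.
\]
It follows that
\begin{align*}
 2iv_t&=-u^0_{xx}+\Phi_{xx}c-\kappa w+\Phi Q\Phi_x^*v,\\
 v_{xx}&=u^0_{xx}-\Phi_{xx}c+\Phi_xQ\Phi^*v
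 +\kappa_xv+\kappa w+\kappa^2v.
\end{align*}
Since $\kappa_x=\Phi_xQ\Phi^*+\Phi Q\Phi_x^*+\kappa^2$, the sum of
these two lines is $2\kappa_xv$.

By \eqref{eq:u0}, both $u^0(0,x)$ and $\gamma(0,x)$ vanish for
$x\ge L+1$, and so does $v(0,x)$.

Now let $t=1$, and regard $\Phi$ as an operator from $\mathcal H$ to
$L^2(\R)$. Put $W=1+\sum_j\langle\cdot,g_j\rangle f_j$, and take $j_0$
so large that $W-1$ has norm less than $1$. The orthogonality of the
$g_j$, together with \eqref{eq:u0} and \eqref{eq:split}, gives
\[
 1+\Phi J\Phi^*=WW^*,\qquad u^0(1)=Wg.
\]
Fix $x$ and let $\Pi$ be multiplication by $\one_{(x,\infty)}$. The
support condition in \eqref{eq:split} gives $\Pi W=\Pi W\Pi$.

Define $\psi(y)=u^0(1,y)-\Phi(1,y)c(1,x)$, so that $\psi(x)=v(1,x)$.
The identity $c=J(\gamma-\Gamma c)$ says that
$c(1,x)=J\Phi^*\Pi\psi$. Thus $u^0(1)=\psi+\Phi J\Phi^*\Pi\psi$, and
applying $\Pi$ we get
\[
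 \Pi W\Pi\,g=\Pi W\Pi\,W^*\Pi\psi .
\]
The operator $\Pi W\Pi$ is injective on $L^2(x,\infty)$. Hence, for
$y>x$,
\[
 g(y)=W^*\Pi\psi(y)=\psi(y)+\sum_j\langle\Pi\psi,f_j\rangle g_j(y).
\]
By continuity this holds at $y=x$ as well. If $g_j(x)\ne0$, then $f_j$
is supported to the left of $x$, and $\langle\Pi\psi,f_j\rangle=0$.
Therefore $g(x)=\psi(x)=v(1,x)$.
\end{proof}

\subsection{Reflection}
The function $v$ has the required properties on the right half-line.
We modify it near $x=0$, where it does not vanish, so that its even
extension is smooth. To keep the potential real we work with the
density and the current.

\begin{proof}[Proof of Theorem \ref{the:example}]
On the square $0\le t,x\le1$ the functions $G^{\pm1}$ have finite
norms $[\cdot]_m$. Hence $v=Ge^S$ there, with $S$ small. Put
$\rho=|v|^2$ and $\sigma=\im(\bar vv_x)$, and define $\rho_G,\sigma_G$
from $G$ in the same way. Both pairs satisfy the continuity equation
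$\rho_t+\sigma_x=0$, because $\kappa_x$ is real. So there is a real
function $q$ on the square with
\[
 q_x=\rho-\rho_G,\qquad q_t=\sigma_G-\sigma,\qquad q(0,0)=0,
\]
and $q$ is small. The cutoff $\theta=\theta_{[1/2,\infty)}$ vanishes
for $x\le1/4$ and equals $1$ for $x\ge3/4$. Its norms $[\cdot]_m$ are
finite by \eqref{eq:bj}. Put
\begin{gather*}
 \tilde\rho=\rho_G+(\theta q)_x,\qquad
 \tilde\sigma=\sigma_G-(\theta q)_t,\\
 \tilde S(t,x)=\frac12\log\frac{\tilde\rho}{\rho_G}+i\im S(t,1)
 -i\int_x^1\Bigl(\frac{\tilde\sigma}{\tilde\rho}
 -\frac{\sigma_G}{\rho_G}\Bigr)dy .
\end{gather*}
For large $j_0$ the function $\tilde S$ is well defined, and it is
small. It equals $S$ for $x\ge3/4$ and is independent of $x$ for
$x\le1/4$.

The function $u=Ge^{\tilde S}$ solves \eqref{eq:linear} on the square,
with the small potential
\[
 V=i\tilde S_t+\tfrac12\bigl(\tilde S_{xx}+\tilde S_x^2\bigr)
 +G^{-1}G_x\tilde S_x.
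\]
Its density and current are $\tilde\rho$ and $\tilde\sigma$. Therefore
$2\tilde\rho\im V=\tilde\rho_t+\tilde\sigma_x=0$, and $V$ is real. For
$3/4\le x\le1$ we have $u=v$, and hence $V=\kappa_x$.

Set $u=v$ and $V=\kappa_x$ for $x\ge1$, and extend both functions
evenly in $x$. The extensions are smooth, because $G$ is even and
$\tilde S$ is independent of $x$ near $x=0$. The solution $u$ is
nonzero and decays rapidly with all its derivatives. By Lemma
\ref{lem:dressing}, $u(0,x)=0$ for $|x|\ge L+1$, and $u(1,x)=g(|x|)$
for $|x|\ge1$. The bounds on $V$ follow from its smallness, with the
factor $e^{\Omega(x)}$, once $j_0$ is large enough.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We can now state and prove the results announced in the Introduction.
The settings (L) and (N) and the notion of solution are those of
Section \ref{sec:equations}.

\begin{theorem}[Nonlinear Benedicks theorem]\label{the:Benedicks}
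Assume {\rm(L)} or {\rm(N)}, with $M$ quasi-analytic. Let $u$ be a
solution of \eqref{eq:general} such that $u(0)$ and $u(T)$ vanish
almost everywhere outside sets of finite measure. Then $u=0$. In
particular this holds for \eqref{eq:NLS}.
\end{theorem}

\begin{proof}
Let $f=u(0)$ and write $x=(x_1,x')$. By Theorem \ref{the:regularity},
\[
 \int\sum_{n\ge0}
 \frac{\|\partial_1^nf(\cdot,x')\|^2_{L^2(\R)}}{((2K)^nM_n)^2}\,dx'
 <\infty;
\]
when $d=1$ there is no variable $x'$. So the sum is finite for almost
every $x'$. By the Sobolev embedding on $\R$ and the condition
$\mu_n\le C^n$, the function $f(\cdot,x')$ is then smooth, with
$|\partial_1^nf(\cdot,x')|\le C(x')K_1^nM_n$.

For almost every $x'$ this function also vanishes almost everywhere
outside a subset of $\R$ of finite measure. Its zeros therefore have
an accumulation point, where it vanishes to infinite order. The
Denjoy--Carleman theorem gives $f=0$. Finally, $u$ solves
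\eqref{eq:lin} with $R=0$ and with $\Lambda$ replaced by
$w\mapsto\sum_lN_l(u,\dots,u,w)$. The proof of Theorem
\ref{the:apriori}(i) applies to this operator and gives $u=0$.
\end{proof}

The coefficients in (N) need not decay. The zero solution can thus be
replaced by any bounded quasi-analytic one.

\begin{corollary}\label{cor:rigidity}
Let $M$ be quasi-analytic. Let $u$ and $u_*$ satisfy \eqref{eq:NLS} in
the sense of distributions, with $u_*\in\BM$ and $u-u_*\in X$. If
$u=u_*$ outside sets of finite measure at the times $0$ and $T$, then
$u=u_*$.
\end{corollary}

\begin{proof}
The difference $u-u_*$ solves an equation of type (N), whose
coefficients are polynomials in $u_*$ and $\bar u_*$.
\end{proof}

Examples of such $u_*$ are plane waves and the solitons
$e^{it/2}\operatorname{sech}x$ and $e^{-it}\tanh x$ of the focusing
and defocusing cubic equations on the line.

\begin{theorem}[Nonlinear Amrein--Berthier inequality]
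\label{the:uniform}
Let $P$ be a polynomial with no constant or linear terms, let $k>d/2$
be an integer, and let $T,m,\rho>0$. There is a constant
$C=C(d,k,P,T,m,\rho)$ such that \eqref{eq:AB} holds for all measurable
sets with $|E|,|F|\le m$ and all solutions $u\in C([0,T];H^k)$ of
\eqref{eq:NLS} with $\sup_t\|u(t)\|_{H^k}\le\rho$.
\end{theorem}

\begin{proof}
These solutions are uniformly bounded, so $|P(u,\bar u)|\le C|u|^2$,
and Gronwall's lemma gives $\sup_t\|u(t)\|\le C\|u(0)\|$. If the
theorem is false, there are nonzero solutions $u_n$ and sets $E_n,F_n$
as in the statement with
\begin{equation}\label{eq:contra}
 \|u_n(0)\|_{L^2(E_n^c)}+\|u_n(T)\|_{L^2(F_n^c)}
 \le\tfrac1n\|u_n(0)\|.
\end{equation}

Suppose first that $\sup_{t,x}|u_n|\to0$. Duhamel's formula then gives
$\|u_n(T)-U_0(T)u_n(0)\|=o(\|u_n(0)\|)$. The theorem of Nazarov and
Jaming \cite{Naz,Jam} states that
\[
 \|f\|\le C_de^{C_d|E||\Sigma|}
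 \bigl(\|f\|_{L^2(E^c)}+\|\widehat f\|_{L^2(\Sigma^c)}\bigr)
\]
for all $f\in L^2$ and all sets $E,\Sigma$ of finite measure. By
\eqref{eq:free}, this contradicts \eqref{eq:contra}.

Otherwise, after passing to a subsequence and translating in $x$, we
have $|u_n(t_n,0)|\ge c>0$ for some $t_n$. The sequence $u_n$ is
bounded in $L^\infty H^k$, and $\partial_tu_n$ is bounded in
$L^\infty H^{k-2}$. By interpolation and the Sobolev embedding, $u_n$
is equicontinuous on $[0,T]\times\R^d$. A subsequence converges
locally uniformly to a nonzero function $u\in L^\infty H^k$. This
function satisfies \eqref{eq:NLS} and is weakly continuous in time, so
it is a solution in our sense.

For every $\eta>0$, Fatou's lemma, Chebyshev's inequality and
\eqref{eq:contra} give
\[
 |\{|u(0)|>\eta\}|\le\liminf_n|\{|u_n(0)|>\eta\}|
 \le m+\lim_n\eta^{-2}\|u_n(0)\|^2_{L^2(E_n^c)}=m.
\]
Thus $u(0)$ is carried by a set of measure at most $m$, and so is
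$u(T)$. This contradicts Theorem \ref{the:Benedicks}.
\end{proof}

We turn to linear equations.

\begin{theorem}[Time-dependent Amrein--Berthier inequality]
\label{the:linear}
Let $H_0(t)$ be a quadratic Hamiltonian with $\det B_T\ne0$, and let
$V\in\BM$ be real or complex, with $M$ quasi-analytic. For all sets
$E,F$ of finite measure there is $C$ such that every solution
$u\in C([0,T];L^2)$ of $i\partial_tu=(H_0(t)+V(t,x))u$ satisfies
\eqref{eq:AB}.
\end{theorem}

\begin{proof}
By Theorem \ref{the:apriori}(i), the propagator $U:u(0)\mapsto u(T)$
is invertible and $\sup_t\|u(t)\|\le C\|u(0)\|$. If \eqref{eq:AB}
fails, there are $f_n$ with $\|f_n\|=1$ such that $\one_{E^c}f_n\to0$
and $\one_{F^c}Uf_n\to0$. Then $Uf_n-\one_FU\one_Ef_n\to0$. By
Proposition \ref{pro:smooth}, a subsequence of $Uf_n$ converges, and
hence so does the corresponding subsequence of $f_n$. Its limit is the
initial value of a nonzero solution localized in $(E,F)$. This
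contradicts Theorem \ref{the:Benedicks}.
\end{proof}

\begin{theorem}[The regularity threshold]\label{the:sharp}
Let $d\ge1$ and $T>0$, and let the weight sequence $M$ satisfy
\eqref{eq:nonqa}. There are a real potential
$V\in\BM\cap C^\infty([0,T]\times\R^d)$, with arbitrarily small
supremum norm, and a nonzero solution of \eqref{eq:linear} such that
$u(0)$ has compact support and $u(T)$ has support of finite measure.

Consequently, for $M_n=n!^s$ with $s\ge1$, inequality \eqref{eq:AB}
holds for \eqref{eq:linear}, for every real $V\in\BM$ and all sets
$E,F$ of finite measure, if and only if $s=1$.
\end{theorem}

\begin{proof}
Let $u_1,V_1$ be given by Theorem \ref{the:example}, and set
\[
 u(t,x)=\prod_{i=1}^du_1\Bigl(\frac tT,\frac{x_i}{\sqrt T}\Bigr),
 \qquad
 V(t,x)=\frac1T\sum_{i=1}^dV_1\Bigl(\frac tT,\frac{x_i}{\sqrt T}\Bigr).
\]
This proves the first assertion. The second follows from it for $s>1$,
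and from Theorem \ref{the:linear} for $s=1$.
\end{proof}

\begin{remark}
On $[0,T]$, the Hamiltonians in Theorem \ref{the:sharp} are of Yajima
type in the sense of \cite{DFN}. Their force is bounded, so the flow
sends $(0,\eta)$ to $(T\eta,\eta)+O(1)$, and vertical nonrefocusing
holds. By Proposition \ref{pro:smooth} the localized propagator is
compact for all sets of finite measure. Thus, for time-dependent
Hamiltonians and sets of finite measure, neither of these properties
implies \eqref{eq:AB}.
\end{remark}

\begin{remark}
Some cases are not decided here. The threshold is exact on the Gevrey
scale, but a logarithm separates quasi-analyticity from
\eqref{eq:nonqa}. For $\mu_n=n\log^\sigma(n+e-1)$ the inequality holds
if $0\le\sigma\le1$ and fails if $\sigma>2$. Our proof also does not
cover nonsmooth powers $|u|^{p-1}u$, or the difference of two
solutions of \eqref{eq:NLS} when neither of them is quasi-analytic.
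\end{remark}

\end{document}
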